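\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{An Exact Convex Variational Principle for the Speed of Fronts in Periodic Media and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider moving fronts of $u_t+b\cdot\nabla u=\nabla\cdot(A\nabla u)+f(x,u)$ with periodic coefficients in any dimension. We show that their speed is the saddle value of a quotient of integrals, and equivalently the value of a convex program. Trial functions give bounds from above and from below, and both are exact. The result requires no gradient structure, no smallness of the flow or of the heterogeneity, and no concavity of $f$. It holds for monostable, combustion, bistable and multistable reaction terms.
\end{abstract}
\maketitle

The reaction diffusion equation with advection
\begin{equation}
u_t+b(x)\cdot\nabla u=\nabla\cdot(A(x)\nabla u)+f(x,u),\qquad f(x,0)=f(x,1)=0,
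\label{eq:u}
\end{equation}
describes flames in a moving gas and invasions of a patchy habitat \cite{Xin,BH}. Here $x\in\mathbb R^d$, the matrix $A$ is symmetric and positive definite, and $A$, $b$, $f$ are smooth and periodic in $x$. We regard the period cell $T$ as a torus. The states $1$ and $0$ are connected, along a unit vector $n$, by pulsating fronts $u=\Phi(x\cdot n-ct,x)$, with $\Phi(z,x)$ periodic in $x$ and decreasing in $z$. We treat two types of problem. In type S, $f(x,\cdot)$ is nonincreasing on $[0,\delta]$ and on $[1-\delta,1]$ for some $\delta>0$, and is arbitrary in between. This includes the combustion and bistable cases and reaction terms with any number of internal zeros. For this type we assume that a front with $c\ne0$ exists; sufficient conditions are given in \cite{BH,BN,GR}. In type M, the monostable case, $f>0$ for $0<u<1$, $f$ is nonincreasing near $u=1$, and $b$ is divergence free with zero mean.

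For type M we use the following results of Berestycki and Hamel \cite{BH}. There is a minimal speed, which is positive and is attained by a monotone front; this is the speed that we call $c$. Let $f_\theta=\chi(u/\theta)f$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\theta$ the combustion term $f_\theta$ has a monotone front of speed $c_\theta>0$, and $c_\theta\to c$ as $\theta\to0$.

Much is known about the speed for $u_t=u_{xx}+f(u)$. Benguria and Depassier found the two integral principles
\begin{equation}
c=\sup_g\frac{2\int_0^1\sqrt{fgh}\,du}{\int_0^1g\,du},\qquad
c^2=\sup_g\frac{2\int_0^1fg\,du}{\int_0^1(g^2/h)\,du},
\label{eq:BD}
\end{equation}
where $g$ is positive and $h=-g'>0$. The first needs $f\ge0$ \cite{BD1}, while the second allows $f$ to change sign \cite{BD2}. Their method has been carried over to nonlinear convection \cite{BDM} and to gradient dependent diffusion \cite{BD3}, and recently to lower bounds for weakly coupled systems \cite{CFB}. The second formula is equivalent \cite{BD4} to a weighted energy principle \cite{LMN}, which extends to cylinders as long as the front equation has a gradient structure \cite{MN}. That structure is lost in a shear flow, or when the medium varies along the direction of propagation. In such media the speed is given by a linear eigenvalue problem if $f$ is of KPP type \cite{GF,BHN}. For other reaction terms the exact formulas available are pointwise minimax principles \cite{Hamel99,HPS,ElSmaily} descending from \cite{HR}, and these are not convex in the trial profile. Sharp bounds have been obtained by convex optimization when the front solves an ordinary differential equation \cite{BG}. We know of no exact integral or convex principle for general reaction terms in the setting of Eq.~(\ref{eq:u}).

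Here we obtain such a principle, Eqs.~(\ref{eq:main}) and (\ref{eq:upper}) below. As in \cite{BD1,BD2} we multiply the front equation by a decreasing function of $u$, but we let it depend on $x$ and we attach to it an exponential weight. The main point is that one fixed, sufficiently steep weight makes the resulting bound exact, whatever the sign of $f$ and the strength of the flow.

Let $D=\nabla_x+n\,\partial_z$. By a profile we mean a smooth function $U(z,x)$ on $\mathbb R\times T$, with bounded first derivatives and $U_z<0$, which tends uniformly to $1$ as $z\to-\infty$ and to $0$ as $z\to+\infty$. A front is a profile $\Phi$, with bounded derivatives of all orders, which satisfies
\begin{equation}
D\cdot(AP)-b\cdot P+f(x,\Phi)=c\,p,\qquad P=D\Phi,\quad p=-\Phi_z>0 .
\label{eq:front}
\end{equation}
When $c\neq0$, parabolic regularity and the strong maximum principle give these properties for every monotone front.

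Fix $\lambda>0$. A trial function is a function $\Gamma(x,v)\in C^2(T\times[0,1])$ which is convex in $v$, vanishes near $v=1$ and is not identically zero. Then $\Gamma$, $g=-\Gamma_v$ and $h=\Gamma_{vv}$ are nonnegative. We put
$$
\nabla_\lambda=\nabla_x-\lambda n,\qquad L_\lambda\Gamma=\nabla_\lambda\cdot(A\nabla_\lambda\Gamma+b\,\Gamma),
$$
with the derivatives taken at fixed $v$. Integrals without limits are over $\mathbb R\times T$, and in them functions of $v$ are evaluated on the profile. They converge, because the integrands vanish for large negative $z$ and are $O(e^{-\lambda z})$. If $j(x,v)$ is a $C^1$ vector field vanishing near $v=1$, the integral of $D\cdot[e^{-\lambda z}j(x,U)]$ is zero, that is,
\begin{equation}
\int e^{-\lambda z}\,(j_v\cdot DU+\nabla_\lambda\cdot j)=0
\label{eq:null}
\end{equation}
for every profile. We now multiply Eq.~(\ref{eq:front}) by $e^{-\lambda z}g(x,\Phi)$. Since $gp=\partial_z[\Gamma(x,\Phi)]$, partial integration gives
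$$
\lambda c\int e^{-\lambda z}\,\Gamma=\int e^{-\lambda z}\left[h\,AP\cdot P-(A\nabla_\lambda g+bg)\cdot P+fg\right].
$$
By Eq.~(\ref{eq:null}) with $j=A\nabla_\lambda\Gamma+b\Gamma$, the middle term in the bracket may be replaced by $-L_\lambda\Gamma$. Thus $c=R_\lambda(\Gamma,\Phi)$ for every trial function, where
\begin{equation}
R_\lambda(\Gamma,U)=\frac{\int e^{-\lambda z}\left[\Gamma_{vv}\,ADU\cdot DU-f\,\Gamma_v-L_\lambda\Gamma\right]}{\lambda\int e^{-\lambda z}\,\Gamma}.
\label{eq:R}
\end{equation}
In particular $c\ge\inf_UR_\lambda(\Gamma,U)$.

This minimization is a convex problem. To see it, describe the profile by the function $Z(x,v)$ defined by $Z(x,U(z,x))=e^{-\lambda z}$. Then $Z_v>0$ and $DU=-Y/Z_v$ with $Y=\nabla_xZ+\lambda nZ$, so that
\begin{equation}
R_\lambda=\frac{\int_T\int_0^1\left[h\,AY\cdot Y/Z_v+(fg-L_\lambda\Gamma)Z_v\right]dv\,dx}{\lambda\int_T\int_0^1\Gamma\,Z_v\,dv\,dx}.
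\label{eq:Z}
\end{equation}
Both integrals are linear in $\Gamma$. As functions of $Z$, the numerator is convex and the denominator is linear.

The profile can also be eliminated altogether. Add Eq.~(\ref{eq:null}) to the numerator of Eq.~(\ref{eq:R}) and minimize $h\,ADU\cdot DU+j_v\cdot DU$ over $DU$ at each point. We find that if the trial pair $(\Gamma,j)$ and the number $\gamma$ satisfy
\begin{equation}
\nabla_\lambda\cdot j-\frac{A^{-1}j_v\cdot j_v}{4\,\Gamma_{vv}}-f\,\Gamma_v-L_\lambda\Gamma\ \ge\ \lambda\gamma\,\Gamma
\label{eq:cert}
\end{equation}
on $T\times[0,1]$, then
\begin{equation}
\gamma\le\inf_UR_\lambda(\Gamma,U)\le c .
\label{eq:bound}
\end{equation}
Where $\Gamma_{vv}=0$, the quotient in (\ref{eq:cert}) is read as $0$ if $j_v=0$ and as $+\infty$ otherwise. The left side of (\ref{eq:cert}) is concave and homogeneous in $(\Gamma,j)$, so for each $\gamma$ the solutions form a convex cone. The bound (\ref{eq:bound}) holds for every front, with no condition on $f$.

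It remains to prove that nothing has been lost. We take a front with $c\ne0$ and build from it a solution of (\ref{eq:cert}) with $\gamma=c$. We begin with an estimate for smooth solutions $w\ge0$, on $\mathbb R\times T$, of
\begin{equation}
D\cdot(ADw)+\beta\cdot Dw+s\,w_z+Vw=0,\qquad s=\pm c,
\label{eq:lin}
\end{equation}
with $\beta$ and $V$ bounded. The function $w(x\cdot n-st,x)$ solves a uniformly parabolic equation. It is unchanged by the translation $(t,x)\to(t+k\cdot n/s,\,x+k)$ for every period vector $k$. Given points $(z,x)$ and $(z',x')$ with $|z-z'|\le1$, such a translation places the second within a bounded distance of the first and at least one unit of time earlier. The parabolic Harnack inequality therefore gives $w(z',x')\le Cw(z,x)$.

Together with the interior H\"older and Schauder estimates \cite{Lieberman}, this has three consequences for $w\not\equiv0$. First, $w>0$ and $\log w$ is uniformly H\"older continuous, with constants depending only on $T$, $A$, the bounds on $\beta$ and $V$, and bounds on $|c|$ and $1/|c|$. Second, $|w_z|\le Cw$, with $C$ depending in addition on H\"older norms of $\beta$ and $V$. Third, if all derivatives of $\beta$ and $V$ are bounded, then every derivative of $w$ is $O(w)$.

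Let $M$ be a bound for $|f_v|+|\nabla_xf_v|+v|f_{vv}|$. The front solves Eq.~(\ref{eq:lin}) with $V=f/\Phi$, and $|V|\le M$, so $\log\Phi$ is uniformly H\"older continuous. Since $f_v$ is a Lipschitz function of $(x,\log v)$ with constant $M$, the same is true of $f_v(x,\Phi)$. Differentiating Eq.~(\ref{eq:front}) we see that $p$ solves Eq.~(\ref{eq:lin}) with $\beta=-b$, $s=c$ and $V=f_v(x,\Phi)$.

Next we need a positive solution of the adjoint equation
\begin{equation}
D\cdot B-c\,\psi_z+f_v(x,\Phi)\,\psi=0,\qquad B=AD\psi+b\,\psi .
\label{eq:adj}
\end{equation}
In view of the equation for $p$, this is equivalent to
\begin{equation}
D\cdot(pB-\psi\,ADp)-c\,(p\psi)_z=0 .
\label{eq:green}
\end{equation}
For $\mu=p\psi$ it reads $D\cdot(AD\mu+\beta\mu)=c\mu_z$, where $\beta=b-2AD\log p$ is bounded with all its derivatives. Cut $\beta$ off smoothly between $|z|=m$ and $|z|=m+1$, continue it with period $4m$ in $z$, and add $\eta\mu_{zz}$, $\eta>0$, to the left side. We obtain an elliptic equation on a torus whose adjoint annihilates the constants. By the Krein--Rutman theorem it has a positive solution of mass one. As $\eta\to0$ a subsequence converges weakly to a probability measure which solves the equation with $\eta=0$. That equation is locally parabolic with smooth coefficients, so the measure has a smooth density $\mu_m$. The Harnack inequality shows that $\mu_m>0$, and we rescale $\mu_m$ to equal $1$ at a fixed point. The estimates above are uniform in $m$, so a subsequence converges locally, with all derivatives, to a positive solution $\mu$ on $\mathbb R\times T$. Then $\psi=\mu/p$ solves Eq.~(\ref{eq:adj}), which is again of the form (\ref{eq:lin}). Consequently
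\begin{equation}
|p_z|\le C_0\,p,\qquad|\psi_z|\le C_0\,\psi,
\label{eq:C0}
\end{equation}
where $C_0$ depends only on $T$, $A$, $b$, $M$ and bounds on $|c|$ and $1/|c|$.

Take $\lambda>3C_0$. Because $p>0$, we may use $(x,v)$, with $v=\Phi(z,x)\in(0,1)$, as coordinates in place of $(z,x)$. In these coordinates define
\begin{equation}
g=e^{\lambda z}\psi,\qquad\Gamma=\int_v^1g\,dv',\qquad j=2\int_v^1h\,AP\,dv' .
\label{eq:opt}
\end{equation}
Since $\partial_v=-p^{-1}\partial_z$, we have
\begin{equation}
h=-g_v=e^{\lambda z}\,\frac{\psi_z+\lambda\psi}{p}>0 .
\label{eq:h}
\end{equation}
This is the role of the weight: $\psi$ need not be monotone, but $e^{\lambda z}\psi$ is.

We must check the behavior at $v=1$, that is, as $z\to-\infty$. The gradient in $x$ at fixed $v$ is $\nabla_x+p^{-1}(\nabla_x\Phi)\partial_z$, and all derivatives of $p$ and $\psi$ in $(z,x)$ are $O(p)$ and $O(\psi)$ respectively. Hence the derivatives in $(x,v)$ of $g$ up to order two, and of $hAP$ up to order one, are $O(e^{\lambda z}\psi/p^2)$. By (\ref{eq:C0}) this is $O(e^{(\lambda-3C_0)z})$, which tends to zero. Therefore $\Gamma$ and $j$, continued by zero for $v\ge1$, are of class $C^2$ and $C^1$ respectively for $v>0$. Moreover $\Gamma$ is convex in $v$ and positive for $v<1$. We call any pair with these properties a limiting pair. Like the maximizer in \cite{BD2}, it may be unbounded at $v=0$.

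We claim that the pair (\ref{eq:opt}) gives equality in (\ref{eq:cert}), with $\gamma=c$, for $0<v<1$. As $j_v=-2hAP$, the difference of the two sides is
$$
E=\nabla_\lambda\cdot j-h\,AP\cdot P+fg-L_\lambda\Gamma-\lambda c\,\Gamma .
$$
It tends to zero as $v\to1$, so it suffices to show that $E_v=0$. We have
$$
E_v=\nabla_\lambda\cdot F+\partial_v(fg-h\,AP\cdot P)+\lambda cg,\qquad F=j_v+A\nabla_\lambda g+bg .
$$
The chain rule gives $\nabla_\lambda g=e^{\lambda z}D\psi+hP$, and so $F=e^{\lambda z}B-hAP$. With $P_z=-Dp$, it also gives
$$
p\,\nabla_x\cdot F=D\cdot(pF)+\partial_z(F\cdot P),
$$
where the derivatives are taken in the coordinates $(x,v)$ on the left and $(z,x)$ on the right. Thus
\begin{equation}
pE_v=e^{\lambda z}D\cdot(e^{-\lambda z}pF)+\partial_z(F\cdot P+h\,AP\cdot P-fg)+\lambda c\,pg .
\label{eq:Ev}
\end{equation}
From Eq.~(\ref{eq:h}) and from the front equation (\ref{eq:front}) we get, respectively,
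\begin{align*}
e^{-\lambda z}pF&=pB-(\psi_z+\lambda\psi)AP,\\
F\cdot P+h\,AP\cdot P-fg&=e^{\lambda z}(B\cdot P-f\psi)=e^{\lambda z}\left[D\cdot(\psi AP)-c\,p\psi\right].
\end{align*}
When these are inserted in Eq.~(\ref{eq:Ev}) the terms with a factor $\lambda$ cancel, and there remains
$$
e^{-\lambda z}pE_v=D\cdot(pB-\psi\,ADp)-c\,(p\psi)_z .
$$
This vanishes by Eq.~(\ref{eq:green}), which proves the claim.

The conditions on $f$ near $0$ and $1$ enter only now, in passing from limiting pairs to trial pairs. Let $f$ be nonincreasing on $[0,\delta]$ and $[1-\delta,1]$, let $\lambda>0$, and let $(\Gamma,j)$ be any limiting pair satisfying (\ref{eq:cert}) for $0<v<1$. For $0<\epsilon<\delta/2$, the functions $\Gamma(x,v+\epsilon)$ and $j(x,v+\epsilon)$ form a trial pair. Where $v+\epsilon\ge1$, both sides of (\ref{eq:cert}) vanish for this pair. Elsewhere its left side equals that of the original pair at $v+\epsilon$, plus
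$$
\left[f(x,v)-f(x,v+\epsilon)\right]g(x,v+\epsilon).
$$
This term is nonnegative unless $\delta\le v+\epsilon\le1-\delta/2$. On that compact range $g\le K\Gamma$, with $K$ independent of $\epsilon$, so the term is at least $-MK\epsilon\,\Gamma$. The shifted pair therefore satisfies (\ref{eq:cert}) with $\gamma$ replaced by $\gamma-MK\epsilon/\lambda$. Letting $\epsilon\to0$ we learn two things for type S. Limiting pairs also give the bound $\gamma\le c$. And, for $\lambda>3C_0$, trial pairs reach values of $\gamma$ arbitrarily close to $c$.

For type M we apply the last statement to $f_\theta$, which is of type S. Since $|f|$ and $|\nabla_xf|$ are $O(v)$, the constant $M$ of $f_\theta$ is bounded, uniformly in $\theta$, by a multiple of the $C^2$ norm of $f$. Also $c_\theta\to c>0$. Hence $C_0$ can be chosen independently of $\theta$ for small $\theta$. As $f\ge f_\theta$ and $\Gamma_v\le0$, a trial pair which satisfies (\ref{eq:cert}) for $f_\theta$ satisfies it for $f$. So here too $\gamma$ can be brought arbitrarily close to $c$ with $\lambda$ fixed.

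Upper bounds come from the reflection $u\to1-u$, $n\to-n$. It replaces $f$ by $-f(x,1-v)$ and the front by $1-\Phi(-z,x)$, whose speed is $-c$. Written in the original variables, inequality (\ref{eq:cert}) for the reflected problem is again (\ref{eq:cert}), with the signs of $\lambda$ and $\gamma$ reversed. The reflected limiting pairs are defined for $v<1$ and vanish for $v\le0$. Type S is preserved by the reflection, so any such pair satisfying (\ref{eq:cert}) for $0<v<1$, with $\lambda<0$, gives $c\le\gamma$. In type M we now have $\Gamma_v\ge0$, so the pair also satisfies (\ref{eq:cert}) for $f_\theta$. Hence $c_\theta\le\gamma$, and again $c\le\gamma$. Finally, the construction (\ref{eq:opt}) required only a front of nonzero speed. Applied to the reflected front, it gives a pair with $\gamma=c$.

We can now collect what has been proved. Recall that $\sup\inf\le\inf\sup$, and that $R_\lambda(\Gamma,\Phi)=c$ for all $\Gamma$. Our main result is the following. {\it For a problem of type S or M there is a number $\lambda_0$, depending only on $T$, $A$, $b$, the $C^2$ norm of $f$ and bounds on $|c|$ and $1/|c|$, such that for every $\lambda>\lambda_0$
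\begin{align}
c&=\sup_\Gamma\,\inf_U R_\lambda(\Gamma,U)=\min_U\,\sup_\Gamma R_\lambda(\Gamma,U)\nonumber\\
&=\sup\{\gamma:\ \text{some trial pair satisfies (\ref{eq:cert})}\},
\label{eq:main}
\end{align}
and for every $\lambda<-\lambda_0$
\begin{equation}
c=\min\{\gamma:\ \text{some reflected limiting pair satisfies (\ref{eq:cert})}\}.
\label{eq:upper}
\end{equation}
For every $\lambda\ne0$ the corresponding pairs give valid lower or upper bounds.} By reflection, in type S we also have $c=\inf_\Gamma\sup_UR_\lambda$ for $\lambda<-\lambda_0$, with trial functions that vanish near $v=0$. Thus each of the statements $c>\gamma$ and $c\le\gamma$, whenever it is true, can be proved by solving a convex feasibility problem in which the front does not appear.

The relation with Eq.~(\ref{eq:BD}) is seen in the equation $u_t=u_{xx}+f(u)$. Write the denominator of Eq.~(\ref{eq:R}) as $\int e^{-\lambda z}gp$, with $p=-U_z$, and set $\lambda=0$. The quotient becomes $\int_0^1(hp+fg/p)\,dv/\int_0^1g\,dv$. Its infimum over $p$ is the first functional in Eq.~(\ref{eq:BD}) if $f\ge0$, and is $-\infty$ if $fg$ is negative somewhere. For this equation we may take $\psi=e^{cz}p$, so that $h=e^{(\lambda+c)z}(\lambda+f/p)$. This shows why the weight is needed when $f$ changes sign. The second functional in Eq.~(\ref{eq:BD}) is not a special case of Eq.~(\ref{eq:R}), although its denominator reappears as the term $Z^2/Z_v$ of Eq.~(\ref{eq:Z}). In exchange for the generality of Eq.~(\ref{eq:main}), the inner minimization is no longer explicit, and one uses the second trial function $j$. We have not proved exactness for pinned fronts or for nonsmooth coefficients.

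To illustrate the method we take $f=u(1-u)(u-a)$, $0<a<1$, with $A=I$ and an arbitrary periodic shear flow $b=\alpha(y)\,n$, where $y$ denotes the transverse coordinates. A front exists for every $\alpha$ \cite{BN,DZZ}. Without flow its speed is $c_0=(1-2a)/\sqrt2$. Let $\kappa(s)$ be the largest eigenvalue of $\Delta_y+s\alpha$ with periodic boundary conditions. Choose $\lambda=\sqrt2\,a$, let $1/\rho(y)$ be the positive eigenfunction belonging to $\kappa(-\lambda/3)$, and put $w=1-v$. Consider the limiting pair
$$
\Gamma=\frac{\rho\,w^3}{3},\qquad
j=-2\sqrt2\,\rho\left(\frac{w^3}{3}-\frac{w^4}{4}\right)n+\frac43\,w^3\,\nabla\rho .
$$
The four terms on the left of (\ref{eq:cert}) are, in order, $w^3$ times
$$
\tfrac43\Delta\rho+\rho\left(\tfrac43a-aw\right),\quad
-\rho v^2-\frac{2|\nabla\rho|^2}{\rho},\quad
\rho\,v(v-a),\quad
-\tfrac13\left(\Delta\rho+2a^2\rho-\lambda\alpha\rho\right).
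$$
Since $\Delta\rho-2|\nabla\rho|^2/\rho=-\rho^2\Delta(1/\rho)$, their sum is $[a(1-2a)-3\kappa(-\lambda/3)]\,\Gamma$. This gives a lower bound. The reflection, which sends $a$ to $1-a$ and $\alpha$ to $-\alpha$, gives an upper bound. For flows of any shape and amplitude we obtain
\begin{equation}
c_0-\frac{\kappa(-s_-)}{s_-}\ \le\ c\ \le\ c_0+\frac{\kappa(s_+)}{s_+},\qquad
s_-=\frac{\sqrt2\,a}{3},\quad s_+=\frac{\sqrt2\,(1-a)}{3}.
\label{eq:nagumo}
\end{equation}
For constant $\alpha$ both sides equal the exact speed $c_0+\alpha$.

For comparison, the planar front displaced by $\xi(y)$ has local speed $c_0+\alpha+\Delta\xi+(1-2v)|\nabla\xi|^2/\sqrt2$. With the best $\xi$, the pointwise minimax principle then yields (\ref{eq:nagumo}) with $s_\pm$ replaced by $1/\sqrt2$. As $\kappa$ is strictly convex for nonconstant $\alpha$ and $\kappa(0)=0$, both bounds in (\ref{eq:nagumo}) are strictly sharper. If $\alpha=\nabla\cdot\Omega$ with $\Omega(y)$ periodic, the Rayleigh quotient gives $\kappa(s)\le s^2\max|\Omega|^2$. A strong shear of zero mean can reverse a bistable front \cite{DZZ}. By (\ref{eq:nagumo}), for $a<1/2$ it cannot do so, nor stop the front, while $\max|\Omega|^2<3(1-2a)/(2a)$.

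\section*{Acknowledgments}

The decreasing multiplier, and the use of an exponential of the front position as a variable, come from \cite{BD1,BD2}. The field $j$ is a calibration in the sense of \cite{ABD}, used as in the auxiliary function method \cite{BG,GoF}. The saddle form is modelled on the Donsker--Varadhan formula \cite{DV}, and the use of the adjoint solution on the generalized relative entropy \cite{MMP}. The way of combining periodicity with the Harnack inequality is standard for pulsating fronts; see \cite{Hamel08}.

\end{document}
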